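# Analysis of the critical gap of a long-range random field quantum antiferromagnetic Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying levels of the infinite range Ising antiferromagnet on two sub-lattices, in a transverse field and in random longitudinal fields of arbitrary distribution. We prove that near a continuous Néel transition these levels are those of one quartic oscillator, whose quadratic coefficient depends on the sample. The critical gap therefore depends on the type of disorder. For Gaussian fields it is of order $N^{-1/4}$ in half of the samples and $\exp[-\Theta(N^{1/4})]$ in the other half. For symmetric binary fields it is of order $N^{-1/3}$. If the two sub-lattices carry independent fields, it is of order $N^{-1/6}$. We obtain the limit law in each case, and also the exact gap away from the transition.

## I. Introduction

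Infinite range Ising models in a transverse field have long served as the simplest examples of a quantum phase transition. Their spin waves were found in the 1960s within the random phase approximation [2]. Without disorder the Hamiltonian depends only on the total spin, and finite-size analysis of this one large spin gives a critical gap of order $N^{-1/3}$ [3]. Random longitudinal fields enrich the phase diagram [4].

Chakrabarti, Das and Inoue [1] introduced an antiferromagnet of this kind and derived its equations of state for an arbitrary field distribution. They found a continuous transition for Gaussian fields and a tricritical point for binary fields. They discussed the spectrum only for the uniform system, where they proposed a gap that never closes.

Rigorous information is more recent. Manai and Warzel [5] obtained the gap of mean-field Hamiltonians that are functions of the total spin, at non-degenerate minima of the classical energy. Manai [6] added random fields and obtained the limiting free energy. Random fields remove the permutation symmetry used in [5], and the free energy does not resolve individual levels. We know of no earlier determination of the critical gap in the presence of such fields.

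In this paper we solve that problem for the model of [1], with no moment or smoothness assumption on the field distribution. Theorem 2 gives the levels of each sample near the transition, and Theorem 3 gives the distribution of the critical gap. Theorem 1 proves the random phase formula away from the transition.

Several ideas come from earlier work. Disorder is known to dominate the critical fluctuations of the classical random field Curie–Weiss model [7], and sample-dependent critical points are a familiar source of non-self-averaging [8]. We localize in the number of excitations as in [9], and use a decay estimate of Agmon's type [10]. The new step is Lemma 2, a sum-of-squares formula that treats the spin-$\frac12$ constraint accurately on the scale of the critical gap.

Section II sets up the model and treats the non-critical case. Section III treats the critical region. In Section IV we check the results on the uniform system, and in Section V we apply them to random fields. Section VI is a summary.

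## II. The model system and its analysis

### A. Mean-field energy

Let $A$ and $B$ be groups of $N$ spins each. Put $Z_l=\sum_{j\in l}\sigma^z_j$ for $l=A,B$, and let $l'$ denote the other group. With $K,\Gamma>0$ and $\varepsilon(x)=\sqrt{x^2+\Gamma^2}$, the Hamiltonian is

$$H=\frac KN Z_AZ_B-\Gamma\sum_j\sigma_j^x-\sum_jh_j\sigma_j^z+\sum_j\varepsilon(h_j).\tag{1}$$

The last term is a convenient constant. The equations of state of [1] correspond to $K=2J$.

The fields on $A$ are independent with law $P$. As in [1], $B$ carries a copy of them, so that $H$ commutes with the exchange of $A$ and $B$. We call these *paired* fields. We also consider *independent* fields, where all $2N$ are drawn independently.

The levels are $E_0\le E_1\le\cdots$, and $\Delta=E_1-E_0$. We write $\langle O\rangle=\langle\psi,O\psi\rangle$, and $\|d\psi\|^2=\sum_j\|d_j\psi\|^2$ for a family of operators $d_j$. Positive constants $c,C$ do not depend on $N$.

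Let $U=Z_A+Z_B$, $S=Z_A-Z_B$ and $\varphi_l(x)=N^{-1}\sum_{j\in l}[\varepsilon(h_j+x)-\varepsilon(h_j)]$. Define

$$e_N(t)=\max_u\big[K(t^2-u^2)-\varphi_A(K(t-u))-\varphi_B(-K(t+u))\big].$$

The maximizer $u(t)$ is unique, and implicit differentiation gives $|u'|\le1$. Put $m_{A}=u(t)+t$, $m_B=u(t)-t$, and for $j\in l$,

$$b_j=h_j-Km_{l'},\qquad \varepsilon_j=\varepsilon(b_j),\qquad \omega_j=2\varepsilon_j,\qquad c_j=b_j/\varepsilon_j .$$

Let $n_j(t)$ project on the excited state of $-\Gamma\sigma_j^x-b_j\sigma_j^z$. Let $H_t=\sum_j\omega_jn_j(t)$, with product ground state $\Phi_t>0$. Completing squares gives, for every $t$,

$$H=Ne_N(t)+H_t+\frac K{4N}\big[(U-2Nu(t))^2-(S-2Nt)^2\big].\tag{2}$$

We have $2Nu(t)=\sum_jc_j$. At a stationary point of $e_N$ we also have $Nm_l=\sum_{j\in l}c_j$. These are the zero-temperature equations of state of [1], and there $\Phi_t$ has energy $Ne_N(t)$.

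Replacing $\varphi_l$ by $\varphi(x)=\mathbb E[\varepsilon(h+x)-\varepsilon(h)]$ defines an even function $e(t)$. All derivatives of $\varepsilon$ are bounded. Hence $e_N\to e$ locally uniformly, with all derivatives, when the empirical field distributions converge weakly to $P$. Also $e_N(t)\ge Kt^2-2K|t|$, and $e_N$ is even for paired fields.

Let $x_0$ solve $x_0=-K\varphi'(x_0)$, and put $\varphi_k=\varphi^{(k)}(x_0)$. Expansion at $t=0$ gives $e''(0)=2K(1-K\varphi_2)$. When this vanishes, $e(t)=e(0)+e_4t^4+O(t^6)$. The coefficient $e_4$, and a mass $M$ needed below, are

$$e_4=\frac{K^5\varphi_3^2}{8}-\frac{K^4\varphi_4}{12},\qquad M=\frac{K^2\Gamma^2}{2}\,\mathbb E\,\varepsilon(h+x_0)^{-5}.\tag{3}$$

We call $(K,\Gamma,P)$ a *regular critical point* if $0$ is the only minimizer of $e$, $e''(0)=0$ and $e_4>0$.

### B. The number of flipped spins

Fix a stationary point $t_0$ of $e_N$, and let $\mathcal N=\sum_jn_j(t_0)$.

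**Lemma 1.** *Suppose that $e_N(t)-e_N(t_0)\ge\theta(t-t_0)^2-C/N$ on an interval $I$, where $0\le\theta\le1$. Let $\psi$ be supported where $S/2N$ lies at least $N^{-1/2}$ inside $I$. Then*

$$\langle H-Ne_N(t_0)\rangle\ge c\theta\langle\mathcal N\rangle-C\|\psi\|^2 .$$

*Proof.* Take a smooth $\eta\ge0$ supported in $[-1,1]$ with $\int\eta^2=1$. Put $\psi_y=\eta(S/\sqrt N-y)\psi$ and $t=y/(2\sqrt N)$. A spin flip changes $S/\sqrt N$ by $2/\sqrt N$. Therefore $\int\langle\psi_y,O\psi_y\rangle dy$ differs from $\langle O\rangle$ by at most $C\|\psi\|^2$, both for $O=H$ and for $O=\mathcal N$. By (2),

$$\langle H\rangle\ge\int\langle\psi_y,[Ne_N(t)+H_t]\psi_y\rangle\,dy-C\|\psi\|^2.\tag{4}$$

Since $\|n_j(t)-n_j(t_0)\|\le C|t-t_0|$, we have $\mathcal N\le H_t/\Gamma+CN(t-t_0)^2$. Inserting this in (4) proves the lemma. ∎

We shall also localize in $\mathcal N$. Take smooth functions $\zeta_1,\zeta_2$ of $\mathcal N/L$ with $\zeta_1^2+\zeta_2^2=1$, supported in $\mathcal N\le L$ and $\mathcal N\ge L/2$. The interaction in (2), at $t=t_0$, changes $\mathcal N$ by at most two and has norm $O(L)$ on $\mathcal N\le L+2$. The double commutator formula gives

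$$H=\zeta_1H\zeta_1+\zeta_2H\zeta_2+O(1/L).\tag{5}$$

### C. Spin waves

We identify the two eigenstates of $n_j(t_0)$ with the lowest two states of an oscillator $a_j=(\omega_jX_j+\partial_j)/\sqrt{2\omega_j}$. The spin space is then the subspace of $L^2(\mathbb R^{2N})$ on which $a_j^2\psi=0$ for all $j$. Let $\Pi$ project on it, and extend $\mathcal N$ as $\sum_ja_j^\dagger a_j$. For any vector $w$,

$$\|(w\cdot X)\psi\|\le C|w|\,\|(\mathcal N+1)^{1/2}\psi\|.\tag{6}$$

On the spin space, $\sigma_j^z=c_j(1-2a_j^\dagger a_j)+(\Gamma/\varepsilon_j)\Pi(a_j+a_j^\dagger)$. Let $g_l$ be the vector with entries $g_j=2\Gamma/\sqrt{N\varepsilon_j}$ on $l$ and zero on $l'$, and let $Q_l=\sum_{j\in l}c_ja_j^\dagger a_j$. Then $H-Ne_N(t_0)=\Pi(H_2+H_3+H_4)\Pi$ exactly, where

$$H_2=\tfrac12\big(-\nabla^2+X\cdot WX-\operatorname{tr}\omega\big),\qquad W=\omega^2+K(g_Ag_B^T+g_Bg_A^T),$$

$$H_3=-2KN^{-1/2}\sum_l(g_{l'}\cdot X)Q_l,\qquad H_4=4KN^{-1}Q_AQ_B,$$

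and $\omega=\operatorname{diag}(\omega_j)$.

The perturbation in $W$ has one negative and one positive eigenvalue. By interlacing, at most one eigenvalue of $W$ lies below $\min_j\omega_j^2$, and the $k$-th eigenvalue is at most the $(k+1)$-th smallest $\omega_j^2$. The lowest eigenvalue $\lambda$ and its unit eigenvector $v$ satisfy

$$K^2\chi_A(\lambda)\chi_B(\lambda)=1,\qquad \chi_l(\lambda)=\frac1N\sum_{j\in l}\frac{4\Gamma^2}{\varepsilon_j(4\varepsilon_j^2-\lambda)},\qquad v_j=-\frac{Kg_j\kappa_{l'}}{\omega_j^2-\lambda}\quad(j\in l),\tag{7}$$

with $\kappa_l=g_l\cdot v$. If $\lambda$ stays away from $\min\omega_j^2$, then $\omega_j^2|v_j|\le CN^{-1/2}$. Direct differentiation also gives

$$e_N''(t_0)=\frac{4K\,[1-K^2\chi_A(0)\chi_B(0)]}{2+K\chi_A(0)+K\chi_B(0)}.\tag{8}$$

Away from the transition we set $\Omega=W^{1/2}$. Near it we set $\Omega=(W-\lambda vv^T)^{1/2}$. In both cases the entries of $\Omega^2-\omega^2$ are $O(1/N)$.

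Let $R=\Omega-\omega$. Its $k$-th column is $(\Omega+\omega_k)^{-1}$ applied to the $k$-th column of $\Omega^2-\omega^2$, so it has norm $O(N^{-1/2})$. The identity $(\omega_j+\omega_k)R_{jk}=(\Omega^2-\omega^2-R^2)_{jk}$ then gives

$$|R_{jk}|\le C/N.\tag{9}$$

We put $E_*=Ne_N(t_0)+\frac12\operatorname{tr}R$ and

$$d_j=\frac{(\Omega X)_j+\partial_j}{\sqrt2}=\sqrt{\omega_j}\,a_j+\frac{(RX)_j}{\sqrt2}.$$

For any smooth function $F$,

$$a_j\big(Fe^{-X\cdot\Omega X/2}\big)=(2\omega_j)^{-1/2}\big[\partial_jF-(RX)_jF\big]e^{-X\cdot\Omega X/2}.\tag{10}$$

### D. The gap away from the transition

Suppose that the only minimizers of $e$ are $\pm t_*$, with $t_*\ge0$ and $e''(t_*)>0$. Evaluate $\varepsilon_l=\varepsilon(h-Km_{l'})$ at $t_*$, and let $\bar\chi_l(\lambda)=\mathbb E[4\Gamma^2/(\varepsilon_l(4\varepsilon_l^2-\lambda))]$. The band edge and the collective frequency are

$$\omega_e=2\min_l\operatorname{ess\,inf}\varepsilon_l,\qquad \omega_c^2=\sup\{\lambda<\omega_e^2:K^2\bar\chi_A(\lambda)\bar\chi_B(\lambda)<1\}.$$

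**Theorem 1.** *For paired fields and each $k$, almost surely,*

$$E_k-E_0\to\min(k\omega_c,\omega_e)\ \text{ if }t_*=0,\qquad E_k-E_0\to\min(\lfloor k/2\rfloor\omega_c,\omega_e)\ \text{ if }t_*>0 .$$

*Proof.* Let $t_0$ be the minimizer of $e_N$ near $t_*$. By (7) and interlacing, the lowest eigenvalue of $\Omega$ tends to $\omega_c$ and each later one tends to $\omega_e$. So the $k$-th excitation energy of $H_2$ tends to $\min(k\omega_c,\omega_e)$. We compare $H-Ne_N(t_0)$ with $H_2$, taking $L=N^{1/4}$.

*Lower bound.* If $t_*>0$, we first split $\psi$ smoothly into two parts supported in $\pm S/2N\ge-t_*/4$. This costs $O(1/N)$, and by symmetry we need only treat the first part. With $\delta=N^{-1/8}$, Lemma 1 gives

$$(1+\delta)\langle H-Ne_N(t_0)\rangle\ge\langle H-Ne_N(t_0)+c\delta\mathcal N\rangle-C\delta\|\psi\|^2 .$$

Apply (5) on the right. On $\mathcal N\ge L/2$ the operator exceeds $cN^{1/8}-C$, by Lemma 1 with $\theta=0$. On $\mathcal N\le L$ we have $H_3+H_4=O(L^{3/2}N^{-1/2})=o(1)$. By the min–max principle the levels are at least those of $H_2$, up to $o(1)$. Each level of $H_2$ is counted twice if $t_*>0$.

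*Upper bound.* Take normalized states $\Psi=Fe^{-X\cdot\Omega X/2}$. If $k\omega_c<\omega_e$, let $F$ be a polynomial of degree at most $k$ in $v\cdot X$. Otherwise let $F$ be affine in the first $k$ normal coordinates. From (9) and (10), $\|\mathcal N\Psi\|=O(1)$ and $\sum_j\|a_j^2\Psi\|^2=O(1/N)$.

Since $1-\Pi\le\frac12\sum_ja_j^{\dagger2}a_j^2$, the state $\psi=1_{\mathcal N\le L}\Pi\Psi$ satisfies $\|\psi-\Psi\|\to0$. The projection does not increase $\sum_j\omega_ja_j^\dagger a_j$, and the rest of $H_2$ is bounded by $C(\mathcal N+1)$. Thus $\langle H-Ne_N(t_0)\rangle\le\langle\Psi,H_2\Psi\rangle+o(1)$.

If $t_*>0$, we add the exchanged states. The vectors $\psi$ and $(H-Ne_N(t_0))\psi$ are bounded, and on them $S-2Nt_0=O(\sqrt{NL})$. Their overlaps with the exchanged states are therefore $O(\sqrt{L/N})$. The min–max principle completes the proof. ∎

## III. Analysis near the critical point

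Fix a regular critical point. We consider any sequence of samples whose empirical distributions on $A$ and $B$ converge weakly to $P$. The transverse field may depend on $N$, provided that it tends to $\Gamma$. Let $t_0\to0$ be a stationary point of $e_N$. Equations (7), (8) and $|v|=1$ give

$$\lambda=(1+o(1))\,e_N''(t_0)/M\to0,\qquad \kappa_l^2\to1/M.\tag{11}$$

From now on $L=N^{3/5}$.

### A. Reduction to one coordinate

Write $X=qv+X^\perp$, and let $\Omega^{-1}$ be the inverse of $\Omega$ on $v^\perp$, where $\Omega\ge2\Gamma$. We have $H_2=\sum_jd_j^\dagger d_j+\frac12\lambda q^2+\frac12\operatorname{tr}R$. Since $Rv=-\omega v$,

$$a_j=\alpha_jq+\tilde a_j,\qquad \alpha_j=v_j\sqrt{\omega_j/2},\qquad \tilde a_j=\frac{d_j-\rho_j}{\sqrt{\omega_j}},\qquad \rho_j=\frac{(RX^\perp)_j}{\sqrt2}.$$

Let $y_l$ be the vector with entries $c_j\omega_jv_j$ on $l$ and zero on $l'$. Define

$$\gamma_l=\sum_{j\in l}c_j\alpha_j^2,\qquad z=-2K\sum_l(\gamma_lg_{l'}+\kappa_{l'}y_l),\qquad \mu=\Omega^{-1}z^\perp/\sqrt2,$$

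$$\gamma=-2K\sum_l\kappa_{l'}\gamma_l,\qquad \nu_0=N\sum_j\omega_j\alpha_j^4,\qquad \nu=4K\gamma_A\gamma_B+\nu_0-|\mu|^2 .$$

These are all bounded. Moreover $|\mu_j|\le CN^{-1/2}$, because $\omega\mu=z^\perp/\sqrt2-R\mu$. Finally, put

$$\mathcal D_j=d_j+N^{-1/2}\mu_jq^2+G_j,\qquad G_j=\sqrt{\omega_j}\,\alpha_j^2a_j^\dagger q^2,$$

$$\tau^2=\|d\psi\|^2+N^{-1}\|q^2\psi\|^2+N^{-1/3}\|\psi\|^2 .$$

**Lemma 2.** *There is a bounded number $\beta$ such that every $\psi=\Pi\psi$ supported in $\mathcal N\le L$ satisfies*

$$\langle H-E_*\rangle=\|\mathcal D\psi\|^2+\langle V(q)\rangle+O(N^{-1/30}\tau^2),\qquad V(q)=\frac{\lambda q^2}2+\frac{\beta q+\gamma q^3}{\sqrt N}+\frac{\nu q^4}N .$$

*For paired fields and $t_0=0$, we have $\beta=\gamma=0$ and $\nu\to e_4/M^2$.*

*Proof.* Call $O(N^{-1/30}\tau^2)$ negligible, and put $s=\|d\psi\|+\|\psi\|$. Then $s\le2N^{1/6}\tau$ and $\|q^2\psi\|\le N^{1/2}\tau$. In particular $(L/N)^{1/2}s\tau$ is negligible.

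We have $X^\perp=\Omega^{-1}(d+d^\dagger)/\sqrt2$ and $[d_j,d_k^\dagger]=\Omega_{jk}$. With (9), this gives for every state

$$\|(w\cdot X^\perp)\psi\|\le C|w|s,\qquad \|\rho\psi\|+\|\tilde a\psi\|\le Cs.\tag{12}$$

On the states considered here, each further factor $w\cdot X$ costs at most $C|w|L^{1/2}$, by (6).

*The quartic term.* Substituting $a_j=\alpha_jq+\tilde a_j$, we find

$$Q_l=\gamma_lq^2+q\,y_l\cdot X^\perp+D_l,\qquad D_l=\sum_{j\in l}c_j\big(\tilde a_j^\dagger\tilde a_j-v_j^2/2\big).$$

For $\psi'$ supported in $\mathcal N\le L+2$ we have $\|\tilde a\psi'\|\le CL^{1/2}\|\psi'\|$. Testing against such $\psi'$ and using (12) gives $\|(Q_l-\gamma_lq^2)\psi\|\le CL^{1/2}s$. Hence $\langle H_4\rangle=4K\gamma_A\gamma_B\langle q^4\rangle/N$, up to a negligible error.

*The cubic term.* The same substitution gives

$$\sqrt NH_3=\gamma q^3+q^2z\cdot X^\perp-2K\sum_l\Big\{q\big[(g_{l'}\cdot X^\perp)(y_l\cdot X^\perp)+\kappa_{l'}D_l\big]+(g_{l'}\cdot X^\perp)D_l\Big\}.$$

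Each term in braces is a product $Y\mathcal B$ of a bounded linear form $Y=w\cdot X$ and a quadratic operator. We claim that

$$\mathcal B=\mathcal B_0+d^\dagger\cdot f+f^\dagger\cdot d,$$

with a bounded constant $\mathcal B_0$ and $\|f\psi\|\le Cs$ for every state. For a product of two forms in $X^\perp$, write one of them through $d+d^\dagger$ and move $d$ to the right. For $D_l$, expand $\tilde a_j=(d_j-\rho_j)/\sqrt{\omega_j}$ and treat each $\rho_j^2$ in that way, using (9). This proves the claim.

Now $\|dY\psi\|\le C(L^{1/2}\|d\psi\|+\|\psi\|)$, and hence $\|fY\psi\|\le CL^{1/2}s$. Thus

$$\big|\langle Y\mathcal B\rangle-\mathcal B_0\langle Y\rangle\big|\le C\big(L^{1/2}\|d\psi\|+\|\psi\|\big)s,$$

which is negligible after division by $\sqrt N$. So is $\langle g_{l'}\cdot X^\perp\rangle=O(\|d\psi\|\|\psi\|)$. The constants that multiply $q$ define $\beta$. Since $z\cdot X^\perp=\mu\cdot(d+d^\dagger)$ and $\mu\perp v$, we obtain, up to a negligible error,

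$$\langle H_3\rangle=N^{-1/2}\big[\langle\beta q+\gamma q^3\rangle+2\operatorname{Re}\langle q^2\mu\psi,d\psi\rangle\big].$$

*The spin constraint.* Because $a_j^2\psi=0$, we have

$$a_jd_j\psi=-\sqrt{\omega_j}\,\alpha_j^2q^2\psi+\Big[\alpha_jq\rho_j+\frac{(RX)_j}{\sqrt2}\,\tilde a_j+\frac{R_{jj}}{2\sqrt{\omega_j}}\Big]\psi .$$

By (9), (12) and the Schwarz inequality, the norms of the last terms sum over $j$ to at most $CL^{1/2}s$. As $\sqrt{\omega_j}\alpha_j^2\le C/N$, it follows that, up to a negligible error,

$$\langle G\psi,d\psi\rangle=-\nu_0\langle q^4\rangle/N .$$

Next, $a_ja_j^\dagger=1+a_j^\dagger a_j$ gives $\|G\psi\|^2=(\nu_0+O(L/N))\langle q^4\rangle/N$. The cross term of $G\psi$ and $N^{-1/2}\mu q^2\psi$ is $O((L/N)^{1/2}\tau^2)$. Up to a negligible error, therefore,

$$\|\mathcal D\psi\|^2=\|d\psi\|^2+2N^{-1/2}\operatorname{Re}\langle q^2\mu\psi,d\psi\rangle+(|\mu|^2-\nu_0)\langle q^4\rangle/N .$$

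Adding the contributions of $H_2$, $H_3$ and $H_4$ proves the formula.

*Paired fields.* The exchange sends $v$ to $-v$. The terms $l=A,B$ therefore cancel in $\beta$ and in $\gamma$. The vector $z$ is symmetric under the exchange, so $|\mu|^2=z_A\cdot(\omega^2+Kg_Ag_A^T)^{-1}z_A$, where $z_A$ is the restriction of $z$ to $A$. Write $b=h+x_0$ and $\varepsilon=\varepsilon(b)$. The rank-one inversion formula and $K\chi_A(0)\to1$ give

$$\gamma_l\to-\frac{K^2\varphi_3}{12M},\qquad \nu_0\to\frac{K^4}{M^2}\,\mathbb E\frac{\Gamma^4}{4\varepsilon^7},\qquad |\mu|^2\to\frac{K^4}{M^2}\Big(\mathbb E\frac{\Gamma^2b^2}{\varepsilon^7}-\frac{7K\varphi_3^2}{72}\Big).$$

Since $\varphi_4=3\,\mathbb E[\Gamma^2(4b^2-\Gamma^2)/\varepsilon^7]$, comparison with (3) shows that $\nu\to e_4/M^2$. ∎

The lemma yields a lower bound. We have $v\cdot d=\partial_q/\sqrt2$ and $\|v\cdot G\psi\|\le C(L/N)^{1/2}\tau$. For fixed $0<\delta<1$,

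$$\|\mathcal D^\perp\psi\|^2\ge\delta\|\mathcal D^\perp\psi\|^2\ge\tfrac\delta2\|d^\perp\psi\|^2-C\delta\langle q^4\rangle/N .$$

Let $H_\perp=d^{\perp\dagger}\cdot d^\perp$. This oscillator acts on $X^\perp$. It has a simple zero eigenvalue, with normalized eigenfunction $\Phi_\perp$, and a gap of at least $2\Gamma$. For large $N$ and $\psi$ as in Lemma 2,

$$\langle H-E_*\rangle\ge\Big\langle\frac\delta4H_\perp-\frac{1-\delta}2\partial_q^2+V(q)-C\delta\Big(\frac{q^4}N+N^{-1/3}\Big)\Big\rangle.\tag{13}$$

### B. Trial states

For a normalized $F\in C_c^\infty(\mathbb R)$ and $1\le\ell\le N^{1/4}$, define

$$\Psi=\ell^{-1/2}F(q/\ell)\,\Phi_\perp\big(X^\perp+\sqrt{2/N}\,q^2\Omega^{-1}\mu\big),\qquad \psi=1_{\mathcal N\le L}\Pi\Psi .$$

**Lemma 3.** *Uniformly for $F$ in a finite-dimensional space, and for $p=0,1,2$,*

$$\|q^p(\psi-\Psi)\|\le C\ell^{p+2}N^{-1/2},\qquad \|\mathcal D\psi\|\le\frac{\|F'\|}{\sqrt2\,\ell}+C\ell N^{-1/2}.$$

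*In particular, $\tau^2\le C(\ell^{-2}+\ell^4/N+N^{-1/3})$.*

*Proof.* We use (10), with $-(RX)_j=\omega_jv_jq-\sqrt2\rho_j$. The prefactor of $e^{-X\cdot\Omega X/2}$ in $\Psi$ depends only on $q$ and $\mu\cdot X$, so each $\partial_j$ brings a factor $O(N^{-1/2})$. Given $q=O(\ell)$, the variables $\mu\cdot X$ and $\sqrt N\rho_j$ are Gaussian with bounded means and variances. Consequently,

$$\|a_{j_1}\cdots a_{j_p}\Psi\|\le\frac{C_p(\ell/\sqrt N)^p}{(\omega_{j_1}\cdots\omega_{j_p})^{1/2}},\qquad \sqrt{\omega_j}\,\|(a_j^2-\alpha_j^2q^2)\Psi\|\le\frac{C\ell}N.\tag{14}$$

The same bounds hold for $(q/\ell)^p\Psi$. They show that the $p$-th moment of $\mathcal N$ is $O(\ell^{2p})$, also with an extra factor $1+\sum_j\omega_ja_j^\dagger a_j/\ell^2$. Since $\ell^2\le N^{1/2}$, the cut at $L$ changes all quantities below by less than any power of $1/N$. We omit it.

Let $\Pi_j^0$ project on the vacuum of oscillator $j$. Then $[a_j,\Pi]=-a_j^\dagger\Pi_j^0\Pi a_j^2$. The adjoints of these operators have mutually orthogonal ranges, so

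$$\|[w\cdot X,\Pi]\psi'\|\le C\max_j|w_j|\;\|(\mathcal N+1)^{1/2}\psi'\|\tag{15}$$

for any $\psi'$. In particular $\|[q^2,\Pi]\Psi\|\le C\ell^2N^{-1/2}$. The first claim follows from (14), (15) and $1-\Pi\le\frac12\sum_ja_j^{\dagger2}a_j^2$.

For the second claim, note that $(d+N^{-1/2}\mu q^2)\Psi=v\,\partial_q\Psi/\sqrt2$ and $\|\partial_q\Psi\|\le\|F'\|/\ell+C\ell N^{-1/2}$. Commuting $\Pi$ through $RX$ and through $N^{-1/2}\mu q^2$ costs $O(\ell N^{-1/2})$, by (9) and (15). What remains is

$$\sqrt{\omega_j}[a_j,\Pi]\Psi+G_j\Pi\Psi=-a_j^\dagger\Pi_j^0\Pi\sqrt{\omega_j}(a_j^2-\alpha_j^2q^2)\Psi+\sqrt{\omega_j}\alpha_j^2a_j^\dagger\big\{[q^2,\Pi]+(1-\Pi_j^0)\Pi q^2\big\}\Psi .$$

The squared norms sum over $j$ to at most $C(\ell^2/N+\ell^4/N^2+\ell^6/N^2)\le C\ell^2/N$. ∎

### C. The critical levels

For paired fields put $r_N=e_N''(0)$. Let $\Lambda_0(r)<\Lambda_1(r)<\cdots$ be the eigenvalues of

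$$-\frac1{2M}\frac{d^2}{dx^2}+\frac r2x^2+e_4x^4 .$$

**Theorem 2.** *Consider paired fields in the setting of this section.*

*(a) If $N^{2/3}r_N\to r\in\mathbb R$, then $N^{1/3}(E_k-E_0)\to\Lambda_k(r)-\Lambda_0(r)$ for each $k$.*

*(b) If $N^{2/3}r_N\to+\infty$, then $E_k-E_0=(1+o(1))\,k\sqrt{r_N/M}$ for each $k$.*

*(c) If $N^{2/3}r_N\to-\infty$ and $Nr_N^2$ is bounded, then for large $N$*

$$\exp(-CN^{1/4})\le\Delta\le C\exp(-cN|r_N|^{3/2}).$$

*The constants depend only on the critical point and on the bound for $Nr_N^2$.*

*Proof of (a) and (b).* Take $t_0=0$. Near zero, $e_N(t)-e_N(0)\ge\frac12r_Nt^2+\frac12e_4t^4$. Elsewhere it is at least $ct^2$. In all three cases $r_N\ge-CN^{-1/2}$, so

$$e_N(t)-e_N(t_0)\ge cN^{-1/2}(t-t_0)^2-C/N\quad\text{for all }t.\tag{16}$$

By Lemma 1, $H-E_*\ge cN^{1/10}-C$ on $\mathcal N\ge L/2$. The error in (5) is $O(N^{-3/5})$.

By the min–max principle, the levels of $H-E_*$ are therefore bounded below by those of the operator in (13), up to that error. For fixed $\delta$, excited states of $H_\perp$ lie a finite distance above, so only the one-dimensional operator matters. We let $N\to\infty$ and then $\delta\to0$.

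Lemmas 2 and 3 give the matching upper bounds. We take $\ell=N^{1/6}$ in case (a) and $\ell=\lambda^{-1/4}$ in case (b). We let $F$ range over the span of $C_c^\infty$ approximations to the first $k+1$ limiting eigenfunctions.

Thus the levels of $H-E_*$ agree, up to $o(\ell^{-2})$, with those of $-\frac12\partial_q^2+\frac12\lambda q^2+\nu q^4/N$. In case (a), substitute $q=\sqrt M\,N^{1/6}x$ and use (11). In case (b), the quartic term is of lower order. ∎

### D. Tunnelling

*Proof of the upper bound in (c).* Use Lemmas 2 and 3 with a fixed $F$ and $\ell^2=\delta N|\lambda|$. The trial energy is at most $(-c\delta+C\delta^2+o(1))N\lambda^2$. For small $\delta$ this gives $E_0\le E_*-cN\lambda^2$.

On the spin space,

$$S/\sqrt N=\Pi\big[(g_A-g_B)\cdot X-2(Q_A-Q_B)/\sqrt N\big],$$

and $(g_A-g_B)\cdot v=2\kappa_A$. For $\psi$ as in Lemma 2, (12) and (15) therefore give

$$\|q\psi\|\le C\big(\|S\psi\|/\sqrt N+\|d\psi\|+N^{1/10}\|\psi\|\big).$$

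Insert this in (13) with small $\delta$. The result is $\langle H-E_*+C|\lambda|S^2/N\rangle\ge-o(N\lambda^2)\|\psi\|^2$. The localization (5) applies equally to $S^2/N$, and extends this bound to all states. Hence

$$H-E_0\ge cN\lambda^2-C|\lambda|S^2/N .$$

With $x=S/\sqrt N$, we conclude that $H-E_0\ge cN\lambda^2$ on states supported in $|x|\le x_1=c\sqrt{N|\lambda|}$.

By the Perron–Frobenius theorem the ground state $\psi_0$ is unique and positive in the $\sigma^z$ basis. If $\sigma^j$ denotes $\sigma$ with spin $j$ flipped, then for real $F$,

$$\langle F\psi_0,(H-E_0)F\psi_0\rangle=\frac\Gamma2\sum_{\sigma,j}\psi_0(\sigma)\psi_0(\sigma^j)[F(\sigma)-F(\sigma^j)]^2.\tag{17}$$

Let $p(a)=\|1_{|x|\le a}\psi_0\|^2$. Take $F=1$ on $|x|\le a$, falling linearly to zero at $|x|=a+w\le x_1$. For $w\ge2/\sqrt N$, (17) gives

$$N\lambda^2p(a)\le Cw^{-2}p(a+2w).$$

Choosing $w$ as a large multiple of $(N\lambda^2)^{-1/2}$ makes $p(a)\le\frac12p(a+2w)$. Iteration gives $p(x_1/2)\le C\exp(-cN|\lambda|^{3/2})$.

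Finally take $F=\operatorname{sgn}x$ for $|x|\ge x_1/4$, and linear in between. The state $F\psi_0$ is odd under the exchange, hence orthogonal to $\psi_0$. Equation (17) gives $\Delta\le Cp(x_1/2)$. ∎

*Proof of the lower bound in (c).* Let $\psi_\pm\ge0$ be the normalized positive and negative parts of a real eigenvector for $E_1$. Test the eigenvalue equations of $H$ and of $e^{-T(H-E_0)}$ against each part. Since the off-diagonal entries of $H$ are non-positive, we obtain

$$\langle\psi_\pm,H\psi_\pm\rangle\le E_1\le Ne_N(0)+1,\qquad \langle\psi_+,e^{-T(H-E_0)}\psi_-\rangle\le T\Delta.\tag{18}$$

We bound the last matrix element from below in three steps.

First, each of $\psi_\pm$ overlaps a product state. Apply (4), (16) and Markov's inequality to $\psi=\psi_\pm$. There is a value of $y$, with corresponding $|t_\pm|\le CN^{-1/4}$, such that

$$\|\psi_y\|^2\ge cN^{-1/4},\qquad \langle\psi_y,H_{t_\pm}\psi_y\rangle\le C\|\psi_y\|^2 .$$

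For the two-point measure with weights $(1\pm c_j)/2$, the logarithmic Sobolev inequality [11] states that

$$\operatorname{Ent}(F^2)\le\frac{2\operatorname{artanh}c_j}{c_j}\operatorname{Var}F .$$

The constant is at most $\omega_j/\Gamma$. Tensorization and Jensen's inequality then give $\langle\psi',\Phi_t\rangle\ge\exp(-\langle\psi',H_t\psi'\rangle/2\Gamma)$ for every unit vector $\psi'\ge0$. Since $\psi_\pm\ge c\psi_y$ pointwise, $\langle\psi_\pm,\Phi_{t_\pm}\rangle\ge cN^{-1/8}$.

Second, we connect these product states. Let $T_0=\lceil C_0N^{1/4}\rceil$ with $C_0\ge1$. Let $t$ stay at $t_-$ for time $T_0$, move to $t_+$ in $T_0$ equal steps of unit duration, and stay at $t_+$ for time $T_0$. Let $\mathcal U_p$ be the time-ordered exponential of $-(H_t+pV_t)$ along this path, where $V_t=K(U-2Nu(t))^2/4N$.

For $p=0$ the spins evolve independently. Each step rotates the eigenbasis of a spin by at most $\vartheta=CN^{-1/4}/T_0$, and damps its excited component by at least the factor $e^{-2\Gamma}$. By induction, the ratio of the excited to the ground component stays $O(\vartheta)$. Each step thus multiplies the ground component by at least $1-C\vartheta^2$. The middle part of the path has amplitude at least $e^{-CN^{1/4}}$ between $\Phi_{t_-}$ and $\Phi_{t_+}$, with $C$ independent of $C_0$. Therefore, for large $C_0$,

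$$\langle\psi_+,\mathcal U_0\psi_-\rangle\ge cN^{-1/4}e^{-CN^{1/4}}-2e^{-2\Gamma T_0}\ge e^{-C'N^{1/4}} .$$

Third, we restore the interaction. Since $2Nu(t)=\sum_jc_j$, we have $V_t\le C(H_t+1)$. Hence $\|\mathcal U_{-\delta}\|\le e^{CT_0}$ for a small fixed $\delta$. By Hölder's inequality in the Feynman–Kac formula, $\langle\psi_+,\mathcal U_p\psi_-\rangle$ is log-convex in $p$. It follows that $\langle\psi_+,\mathcal U_1\psi_-\rangle\ge e^{-CN^{1/4}}$.

By (2), $H-E_0-H_t-V_t$ is diagonal. It is at most $C$ along the path, because there $Ne_N(t)\le Ne_N(0)+C$, while $E_0\ge Ne_N(0)-C$ by Lemma 1. Thus $e^{-3T_0(H-E_0)}\ge e^{-CT_0}\mathcal U_1$ entry by entry. Equation (18) with $T=3T_0$ finishes the proof. ∎

## IV. Analysis under uniform field

As a check, take $h_j=0$. Then $e(t)=Kt^2-2[\varepsilon(Kt)-\Gamma]$, and the transition is at $\Gamma=K=2J$, as in [1]. Theorem 1 gives

$$\lim\Delta=2\sqrt{\Gamma(\Gamma-K)}\quad(\Gamma>K),\qquad \lim(E_2-E_0)=2\sqrt{K^2-\Gamma^2}\quad(\Gamma<K).$$

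For $K=2$ these coincide with the quantum Curie–Weiss values of [5]. They vanish at the transition, and they replace the value $\sqrt{4J^2+\Gamma^2}$ proposed in [1].

At $\Gamma=K$ we have $M=1/(2K)$ and $e_4=K/4$. Let $\Delta_4$ be the gap of $-d^2/dx^2+x^4$. Theorem 2(a) gives $\Delta\sim\Delta_4K(4N)^{-1/3}$, with the exponent found in [3].

## V. Analysis under random fields

We now fix the parameters at a regular critical point and draw the fields at random. With $b=h+x_0$ and $\varepsilon=\varepsilon(b)$, define

$$\sigma_1^2=4K^4\operatorname{Var}\Big(\frac{\Gamma^2}{\varepsilon^3}-\frac{K\varphi_3\,b}{2\varepsilon}\Big),\qquad \sigma_2^2=2K^2\operatorname{Var}\Big(\frac b\varepsilon\Big).$$

Let $\xi$ be a standard normal variable, and let $\Rightarrow$ denote convergence in distribution.

**Theorem 3.** *(i) For paired fields with $\sigma_1>0$,*

$$N^{1/4}\Delta\Rightarrow\sqrt{\sigma_1\max(\xi,0)/M}.$$

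*Moreover, for each $\delta>0$ there are $c,C>0$ such that, for large $N$, the inequalities $e^{-CN^{1/4}}\le\Delta\le e^{-cN^{1/4}}$ hold with probability at least $\frac12-\delta$.*

*(ii) For paired fields with $\sigma_1=0$, we have $N^{1/3}\Delta\to\Delta_4\,(e_4/4M^2)^{1/3}$ in probability.*

*(iii) For independent fields, if $P$ is not a point mass,*

$$N^{1/6}\Delta\Rightarrow\Big(\frac{12e_4}M\Big)^{1/2}\Big(\frac{\sigma_2|\xi|}{4e_4}\Big)^{1/3}.$$

*Proof.* An empirical average of a bounded smooth function of $h$ and some parameters differs from its mean by $O(N^{-1/2})$ in probability. This is uniform on compact parameter sets, by the variance bound for its derivatives and Sobolev's inequality. We restrict to events of probability close to one on which these bounds hold, and apply the deterministic results of Section III.

For paired fields, $r_N=2K[1-K\varphi_A''(x_N)]$, where $x_N=-K\varphi_A'(x_N)$. Linearizing and using $K\varphi_2=1$, we get

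$$r_N=-2K^2\Big[(\varphi_A''-\varphi'')(x_0)-\frac{K\varphi_3}2(\varphi_A'-\varphi')(x_0)\Big]+O(1/N).$$

Thus $\sqrt Nr_N\Rightarrow\sigma_1\xi$. Part (i) follows from Theorem 2(b) when $\xi>0$, and from Theorem 2(c) when $\xi<0$. If $\sigma_1=0$, the bracket vanishes. Part (ii) is then Theorem 2(a) with $r=0$.

For independent fields, $e_N'(0)=-K(\varphi_A'-\varphi_B')(-Ku(0))$, so $\sqrt Ne_N'(0)\Rightarrow\sigma_2\xi$. We may assume that $\sqrt N|e_N'(0)|$ is bounded away from zero and infinity. Then $e_N$ has a stationary point $t_0$ of order $N^{-1/6}$, with

$$4e_4t_0^3\sim-e_N'(0),\qquad e_N''(t_0)\sim12e_4t_0^2,\qquad e_N'''(t_0)\sim24e_4t_0 .$$

The form $6t_0^2+4t_0x+x^2$ is positive definite. Taylor's formula therefore gives $e_N(t_0+x)-e_N(t_0)\ge cx^4$ for small $x$, and (16) follows. By (11), $\lambda$ is of order $N^{-1/3}$.

By (7), $\gamma_l=\kappa_{l'}^2J_l$, where $J_l$ is an empirical average over $l$, and $\kappa_A/\kappa_B=-\sqrt{\chi_A(\lambda)/\chi_B(\lambda)}$. Averages over $A$ and over $B$ differ by $O(|t_0|+N^{-1/2})$. Hence $\gamma=-2K(\kappa_B^3J_A+\kappa_A^3J_B)=O(N^{-1/6})$. On $\mathcal N\le L$, (6) now gives

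$$\frac{|\gamma\langle q^3\rangle|}{\sqrt N}+\frac{\langle q^4\rangle}N\le C\big(N^{-1/6-1/5}+N^{-2/5}\big)\langle q^2\rangle=o(\lambda)\langle q^2\rangle .$$

Also $|q|/\sqrt N\le\delta\lambda q^2+1/(\delta\lambda N)$, and $1/(\lambda N)=o(\sqrt\lambda)$. Only the harmonic part of $V$ survives. The proof of Theorem 2(b) then applies and gives $\Delta\sim\sqrt\lambda\sim\sqrt{12e_4/M}\,|t_0|$, which is (iii). ∎

It remains to verify the hypotheses for the distributions studied in [1]. For symmetric $P$ we have $x_0=\varphi_3=0$ and $e(t)=Kt^2-2\varphi(Kt)$.

### A. The Gaussian random field

The argument covers every symmetric unimodal $P$. By Khinchin's theorem [12], such a law is a mixture of uniform laws on intervals $[-w,w]$, $w\ge0$. For one uniform law,

$$\varphi''(0)=\frac1{\sqrt{w^2+\Gamma^2}},\qquad \varphi'''(x)=\frac{\varepsilon''(x+w)-\varepsilon''(x-w)}{2w}<0\ \ (x>0),\qquad \varphi_4=\frac{\varepsilon'''(w)}w<0,$$

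with the limiting forms at $w=0$. These signs survive mixing.

Hence $e''$ is strictly increasing for $t>0$, and $\varphi''(0)$ is strictly decreasing in $\Gamma$. There is at most one $\Gamma_c>0$ with $K\varphi''(0)=1$, and it is a regular critical point. Theorem 1 applies at every other $\Gamma$. This proves the continuity of the transition, which was inferred in [1] from a plot of a Landau coefficient.

For a centred Gaussian of standard deviation $\sigma$, $\Gamma_c$ exists exactly when $\sigma<K\sqrt{2/\pi}$. Here

$$\sigma_1^2=4K^4\operatorname{Var}\big[\Gamma_c^2(h^2+\Gamma_c^2)^{-3/2}\big]>0 .$$

So Theorem 3(i) holds for paired Gaussian fields, however small $\sigma>0$ is. The critical gap does not self-average, and it does not follow the $N^{-1/3}$ law.

### B. The binary random field

Let $h=\pm h_0$ with equal probabilities. The condition $e''(0)=0$ reads $K\Gamma^2=\varepsilon(h_0)^3$. On this line,

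$$M=\frac K{2\varepsilon(h_0)^2},\qquad e_4=\frac{K^3(\Gamma^2-4h_0^2)}{4\varepsilon(h_0)^4}.$$

Thus $e_4>0$ for $\Gamma>2h_0$, which is the part of the line above the tricritical point of [1].

We must also exclude other minimizers. Put $w=\varphi(x)+\varepsilon(h_0)$. The point $(h_0,\Gamma)$ lies on the ellipse with foci $(\pm x,0)$ and major semi-axis $w$. Therefore

$$x^2=w^2-\Gamma^2-\frac{\Gamma^2h_0^2}{w^2-h_0^2}.$$

The second derivative of the right side increases with $w$. At $w=\varepsilon(h_0)$ it equals $2(\Gamma^2-4h_0^2)(\Gamma^2+h_0^2)/\Gamma^4>0$. So $\varphi$ is strictly concave in $x^2$, and $e$ is strictly convex in $t^2$. The critical point is regular.

Since $\varepsilon(h)$ is constant, $\sigma_1=0$. For paired fields, Theorem 3(ii) gives

$$N^{1/3}\Delta\to\Delta_4\Big[\frac{K(\Gamma^2-4h_0^2)}4\Big]^{1/3}$$

in probability. For independent fields, Theorem 3(iii) applies with $\sigma_2=\sqrt2Kh_0/\varepsilon(h_0)$.

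## VI. Summary

We have determined the low-lying spectrum of the long-range random field quantum antiferromagnet for an arbitrary field distribution. Away from the transition the levels are given by one collective frequency and a band edge. Near a regular critical point they are given by a quartic oscillator, in a window of width $N^{-2/3}$.

Paired fields generally displace this window by $N^{-1/2}$, which exceeds its width. A sample at the bulk critical point is then either paramagnetic, with a gap of order $N^{-1/4}$, or ordered, with a stretched exponential splitting. For symmetric binary fields the leading displacement vanishes and the exponent $1/3$ survives. Independent fields break the exchange symmetry and raise the gap to order $N^{-1/6}$.

The analysis does not cover tricritical points or points of first-order coexistence. For the tunnelling splitting we have found the order of its logarithm, but not the constant.
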